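\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\F{{\mathcal F}}
\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\NN{{\mathbb N}}
\DeclareMathOperator{\Wr}{Wr}

\title{Rational potentials with equally spaced eigenvalues, and the
classification of exceptional Laguerre polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a Schr\"odinger operator on the line or on a half-line which is bounded below and has a rational potential of quadratic growth. We prove that its spectrum contains an infinite arithmetic progression if and only if its eigenfunctions are given by (possibly exceptional) Hermite or Laguerre polynomials. Nothing is assumed about the eigenfunctions or the monodromy, and it is enough that the potential be analytic in the interval and meromorphic at its ends. This determines all rational potentials whose eigenvalues are eventually equally spaced. As an application we classify the exceptional Laguerre orthogonal polynomials: the two constructions of Dur\'an produce all of them, each one exactly once.
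\end{abstract}

\section{Introduction}
Hermite and Laguerre polynomials describe two quantum systems with equally spaced energy levels, the harmonic and the radial oscillators
\begin{equation}\label{osc}
-\frac{d^2}{dx^2}+x^2\quad \mbox{on $\RR$},\qquad
-\frac{d^2}{dx^2}+x^2+\frac{\alpha^2-1/4}{x^2}\quad \mbox{on $(0,\infty)$}.
\end{equation}
It is an old problem to find the other potentials with this property. Its counterpart in classical mechanics asks that all oscillations have the same period, and Chalykh and Veselov \cite{CV} proved that every rational solution has one of the two forms in (\ref{osc}). The quantum problem is less rigid. An infinite dimensional family of smooth potentials has the spectrum of the harmonic oscillator \cite{MT}, and ladder operators of higher order give further examples (\cite{DEK}, \cite{VS}).

The known rational examples come from exceptional orthogonal polynomials, introduced by G\'omez-Ullate, Kamran and Milson \cite{GKM}. These are orthogonal bases formed by polynomial eigenfunctions of a second order differential operator, in which some degrees are absent. The existing classification theorems in this area start from a hypothesis on the solutions of the equation. Oblomkov \cite{Ob} assumes that all of them are meromorphic in the plane. Garc\'ia-Ferrero, G\'omez-Ullate and Milson \cite{GGM1} assume that there are polynomial eigenfunctions of all but finitely many degrees, and deduce that the operator is a Darboux transform of a classical one.

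Even the latter theorem does not say which orthogonal systems exist. The explicit list is known in the Hermite case (\cite{D1}, \cite{GGrM}), and in the Jacobi case it was obtained in \cite{GGM2}. In the Laguerre case, Dur\'an \cite{D2} attached a system to each positive measure in a family of Christoffel transforms of the Meixner measure (see also \cite{DP}, \cite{BK}). He later found systems which that construction had missed \cite{D3}. They have a negative integer parameter and come from a new kind of Krall--Meixner measures. This raises the question of whether still more are missing.

In this paper we answer both questions. We prove that the eigenvalues alone force the algebraic structure (Theorem \ref{main}):

\begin{quote}
\textit{Let $V$ be a real rational function with $V(x)\sim \omega^2x^2$, $\omega>0$, and let $H$ be a self-adjoint realization of $-d^2/dx^2+V$, bounded below, on a line or open half-line free of poles. If the spectrum of $H$ contains an infinite arithmetic progression, then up to affine changes $H$ is the operator of a classical or exceptional Hermite or Laguerre system.}
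\end{quote}

The hypothesis can be weakened considerably. If $\omega=1$ and $H$ is not one of those operators, at most $O(T^{1/2+\epsilon})$ of its eigenvalues below $T$ lie in any given class modulo $1$. If the whole spectrum is eventually equally spaced, no growth condition is needed, and we get the quantum version of the theorem of Chalykh and Veselov (Corollary \ref{equi}). The proof also yields the parameters of $H$. It follows that the lists of \cite{D2} and \cite{D3} together contain every exceptional Laguerre system exactly once (Theorem \ref{class}). As far as we know, these results are new.

The proof never examines the complex poles of $V$. It works at infinity, with one Stokes multiplier $S(E)$ regarded as an entire function of the energy. In the connection formulas, the only factor which oscillates rapidly is an explicit exponential in $E$. That factor is constant along a progression of step $4$, and what remains grows too slowly to vanish on the progression without vanishing identically. In Section \ref{s4} this turns a progression of eigenvalues into a progression of zeros of $S$ running in the opposite direction. In Section \ref{s3} the same device shows that such zeros determine $S$, and then $V$, up to finitely many integers. The exceptional Laguerre polynomials are classified in Section \ref{s5}.

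Functional relations between Stokes multipliers go back to Sibuya \cite{Si} and are basic in the ODE/IM correspondence (\cite{DT}; see \cite{MR} for Laguerre Wronskians in that context). Lemma \ref{uniq} adapts the Phragm\'en--Lindel\"of proof of the Borg--Marchenko theorem \cite{Be}. The sets of zeros in Theorem \ref{germ} play the role of the Maya diagrams of \cite{BK}. From the theory of exceptional polynomials we use only the facts collected in Section \ref{s21}. The analogous spectral problem for Jacobi operators, whose eigenvalues are quadratic in the index, is not treated here.

\section{Preliminaries}
We write $\NN=\{0,1,2,\dots\}$, $W(f,g)=fg'-f'g$ and
$$
\theta=\theta(E)=\frac{\pi(E+1)}{4}.
$$
Square roots are principal. A limit as $E\to\infty$ \emph{in the cut plane} is meant to be uniform in each sector $|\arg E|\le\pi-\epsilon$.

We call a set $X\subset\RR$ \emph{thick} if $\sum_{E\in X}(1+|E|)^{-s}=\infty$ for some $s>1/2$. If a finite union is thick, so is one of its members. We call a holomorphic function on $\CC\setminus(-\infty,0]$ \emph{slow} if in each sector $|\arg E|\le\pi-\epsilon$ it is $O(e^{C\sqrt{|E|}})$ at infinity for some $C$.

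\begin{lemma}\label{slow}
\begin{enumerate}
\item A slow function which vanishes on a thick subset of $[1,\infty)$ is identically zero.
\item Let $\Phi=\sum_{l=-2}^2f_le^{il\theta}\not\equiv0$, where the $f_l$ are slow. If $\Phi$ vanishes on $c+h\NN$, with $c,h>0$, then $h$ is rational.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f$ be the function and take $s\in(1/2,1]$ for which the series diverges. For large $C$, the function $f(1+w^{1/s})\exp(-Cw^{1/(2s)})$ is bounded in $\Re w>0$. Its zeros $w=(E-1)^s$ violate the Blaschke condition, so it vanishes.

(2) Suppose that $h$ is irrational. Replacing $h$ by a multiple, we can assume that the fractional part $\delta$ of $h/8$ lies in $(0,1/4)$. The function
$$
\sum_lf_l(c+hm)e^{il\theta(c)}e^{2\pi il\delta m}
$$
has exponential type at most $4\pi\delta<\pi$ in $\Re m\ge0$ and vanishes for $m\in\NN$. By Carlson's theorem it is zero. Let $l$ be the least index with $f_l\not\equiv0$. Taking $m=it$ we get $f_l(c+iht)=O(e^{-\pi\delta t})$ as $t\to+\infty$. For large $C$, the function $f_l(E)e^{-C\sqrt E}$ is then bounded in $\Re E\ge c$ and has a divergent logarithmic integral on the boundary. Hence $f_l\equiv0$, a contradiction.
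\end{proof}

\subsection{Exceptional Hermite and Laguerre polynomials}\label{s21}
Let $\alpha\in\RR$ and let $\F=(F_1,F_2)$ be a pair of finite sets of positive integers, possibly empty. We put $k_i=|F_i|$, $k=k_1+k_2$ and
\begin{align*}
\Omega^\alpha_\F(z)&=e^{-k_2z}\Wr\bigl[(L_f^\alpha(z))_{f\in F_1},(e^zL_f^\alpha(-z))_{f\in F_2}\bigr],\\
P_n^{\alpha;\F}(z)&=e^{-k_2z}\Wr\bigl[(L_f^\alpha(z))_{f\in F_1},(e^zL_f^\alpha(-z))_{f\in F_2},L_n^\alpha(z)\bigr],\quad n\in\NN\setminus F_1 .
\end{align*}
These polynomials are not zero, because $L_f^\alpha$ has degree $f$ for every $\alpha$. Up to a sign and a shift of the index, the $P_n^{\alpha;\F}$ are the exceptional Laguerre polynomials of \cite{D2}, \cite{D3}.

The functions
\begin{equation}\label{seeds}
x^{\alpha+1/2}e^{\mp x^2/2}L_f^\alpha(\pm x^2)
\end{equation}
solve the radial oscillator equation with energy $\pm(4f+2\alpha+2)$. Perform the successive Darboux transformations with these seeds, taking the upper signs for $f\in F_1$ and the lower ones for $f\in F_2$, and subtract the constant $2(k_1-k_2)$. Crum's formulas give the potential
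\begin{equation}\label{VL}
V^\alpha_\F(x)=x^2+\frac{(\alpha+k)^2-1/4}{x^2}-2\frac{d^2}{dx^2}\log\Omega_\F^\alpha(x^2)
\end{equation}
and, for $n\in\NN\setminus F_1$, the solutions and energies
\begin{equation}\label{psi}
\psi_n(x)=x^{\alpha+k+1/2}e^{-x^2/2}\frac{P_n^{\alpha;\F}(x^2)}{\Omega_\F^\alpha(x^2)},\qquad E_n=4n+2(\alpha+1-k_1+k_2).
\end{equation}
We use the notation $E_n$ for complex $n$ as well.

\begin{definition}\label{adm}
We say that $(\alpha,\F)$ is admissible if the meromorphic function
$$
\rho(n)=\frac{\Gamma(n+\alpha+1)}{\Gamma(n+1)}\prod_{f\in F_1}(n-f)\prod_{f\in F_2}(n+\alpha+1+f)
$$
is finite and positive at every point of $\NN\setminus F_1$.
\end{definition}

This merges Dur\'an's two definitions: the numbers $\rho(n)a^n$, $n\in\NN\setminus F_1$, are the masses of his Krall--Meixner measures. If $\alpha$ is not a negative integer, it is the condition of \cite{D2}. If $\alpha$ is a negative integer, finiteness means that
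\begin{equation}\label{cover}
\{0,1,\dots,-\alpha-1\}\subset F_1\cup(-\alpha-1-F_2),
\end{equation}
which excludes $\alpha=-1$, and positivity is then \cite[Definition 4.3]{D3}.

For a set $F$ of $k$ positive integers, let $\Omega_F$ be the Wronskian of the Hermite polynomials with degrees in $F$, and put
$$
V_F=x^2-2(\log\Omega_F)''.
$$
We say that $F$ is admissible if $\prod_{f\in F}(n-f)\ge0$ for all $n\in\NN$. We need the following known results.

\begin{theorem}\label{known}
\begin{enumerate}
\item {\rm (\cite{Kr}, \cite{Ad}; see also \cite{D1}, \cite{GGrM}.)} The polynomial $\Omega_F$ has no real zeros if and only if $F$ is admissible. In that case the operator $H_F=-d^2/dx^2+V_F$ in $L^2(\RR)$ has spectrum $\{2n+1-2k:n\in\NN\setminus F\}$, with eigenfunctions $e^{-x^2/2}\Omega_{F\cup\{n\}}/\Omega_F$.
\item {\rm (\cite[Section 6]{D2}, \cite[Theorem 5.3]{D3}.)} If $(\alpha,\F)$ is admissible, then $\alpha+k>-1$ and $\Omega^\alpha_\F$ has no zeros in $[0,\infty)$.
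\end{enumerate}
\end{theorem}

For admissible $(\alpha,\F)$, let $H_\F^\alpha$ be the self-adjoint realization of $-d^2/dx^2+V^\alpha_\F$ in $L^2(0,\infty)$ with the boundary condition $W(y,\psi_0)(0+)=0$. The condition is needed only when $\alpha+k<1$. This operator is bounded below by Hardy's inequality. All the $\psi_n$ are eigenfunctions, since $W(\psi_n,\psi_0)=O(x^{2(\alpha+k+1)})$ at the origin.

\subsection{Recessive solutions and Stokes multipliers}
Consider the equation
\begin{equation}\label{eq}
-y''+Vy=Ey,\qquad V(x)=x^2+v(x),\quad v(x)=\sum_{j\ge1}v_jx^{-j},
\end{equation}
where the series converges for $|x|>R$. Solutions are taken on the universal cover of $|x|>R$. For $j\in\ZZ$ put $\xi=e^{-ij\pi/2}x$. By the theory of irregular singular points (\cite{Ol}, \cite{Si}), there is a unique solution with
$$
y_j(x,E)=\xi^{((-1)^jE-1)/2}e^{-\xi^2/2}\bigl(1+O(1/\xi)\bigr),\qquad \xi\to\infty,\quad|\arg\xi|\le\frac{3\pi}4-\epsilon,
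$$
and this expansion can be differentiated. In the variable $\xi$, the equation is again of the form (\ref{eq}), with energy $(-1)^jE$, and $y_j$ is its solution of index $0$. We refer to this change as a \emph{rotation}.

On the positive axis both $e^{\mp i\theta}y_{\pm1}$ are asymptotic to $x^{-(E+1)/2}e^{x^2/2}$, so
\begin{equation}\label{w01}
W(y_0,y_{\pm1})=2e^{\pm i\theta}.
\end{equation}
Their difference is thus a multiple of $y_0$, which defines the \emph{Stokes multiplier} $S=S(E)$ of $V$:
\begin{equation}\label{st}
e^{i\theta}y_{-1}-e^{-i\theta}y_1=2iSy_0,\qquad W(y_{-1},y_1)=4iS.
\end{equation}
The rotations with $j=\pm1$ replace $\theta$ by $\pi/2-\theta$ and give two more multipliers:
\begin{equation}\label{stpm}
e^{\mp i\theta}y_0+e^{\pm i\theta}y_{\pm2}=2S_\pm y_{\pm1},\qquad W(y_0,y_{\pm2})=4S_\pm.
\end{equation}
If the $v_j$ are real, then $y_{-j}(x,E)=\overline{y_j(\bar x,\bar E)}$, and so $S_-(E)=\overline{S_+(\bar E)}$.

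\begin{lemma}\label{asy}
For fixed $x$, the functions $y_j$ and $y_j'$ are entire in $E$ and of finite order. If $|\arg x|<\pi$ and the half-line $x+[0,\infty)$ does not meet the closed disc of radius $R$, then, as $E\to\infty$ in the cut plane,
$$
y_0(x,-E)\sim\gamma(E)e^{-x\sqrt E},\qquad y_0'(x,-E)\sim-\sqrt E\,y_0(x,-E),
$$
where $\gamma(E)=\sqrt\pi/\Gamma((3+E)/4)$.
\end{lemma}

\begin{proof}
For the first claim it is enough to take $j=0$. Put $\nu=(E-1)/2$, $g=x^\nu e^{-x^2/2}$ and $y_0=gw$. For large real $x$,
$$
w(x)=1+\int_x^\infty K(x,t)\Bigl(v(t)-\frac{\nu(\nu-1)}{t^2}\Bigr)w(t)\,dt,\qquad K(x,t)=\int_x^t\frac{g(t)^2}{g(s)^2}\,ds.
$$
If $x^2\ge2|\nu|$, the last integrand has modulus at most $e^{-t(t-s)/2}$, so $|K(x,t)|\le2/t$. Take $X=C(1+r)$ with $C$ large. For $x\ge X$ and $|E|\le r$ the iteration converges uniformly, and $w,w'$ are bounded independently of $r$. Gronwall's inequality from $X$ to a fixed point then bounds $y_0$ and $y_0'$ by the exponential of a power of $r$.

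For the second claim, write the equation with energy $-E$ as $y''=(Q+v)y$, where $Q=x^2+E$. Let $E$ be large in a sector $|\arg E|\le\pi-\epsilon$. On the half-line we have $|Q|\asymp|x|^2+|E|$ and $|\arg Q|\le\pi-\epsilon/2$, so $\Re\sqrt Q>0$. By the Liouville--Green theorem \cite[Chapter 6, Theorem 11.1]{Ol}, $y_0(x,-E)$ is a multiple of
$$
Q^{-1/4}e^{-\int\sqrt Q}\,(1+\eta),\qquad |\eta|,\ |Q^{-1/2}\eta'|\le e^J-1,
$$
where $\eta\to0$ at infinity and
$$
J=\int\bigl|Q^{-1/4}(Q^{-1/4})''-vQ^{-1/2}\bigr|\,|dx|=O(|E|^{-1/2}\log|E|).
$$
This gives the estimate for $y_0'/y_0$. It also shows that $y_0/Y\to1$, where $Y$ is the corresponding solution for $v=0$. For $v=0$ any horizontal half-line is allowed and $J=O(1/|E|)$. Hence $Y'/Y=-\sqrt E+O(|E|^{-1/2})$ on compact sets. Integrating from $0$, where the parabolic cylinder function $Y$ has the value $\gamma(E)$, we finish the proof.
\end{proof}

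By rotation, for real $x>R$ we get $y_{\pm1}\sim\gamma(E)e^{\pm ix\sqrt E}$ and $y'_{\pm1}\sim\pm i\sqrt Ey_{\pm1}$. Hence $S$ and $S_\pm$ are entire functions of finite order, and in the cut plane
\begin{equation}\label{Sasy}
S(E)\sim S_+(-E)\sim S_-(-E)\sim\tfrac12\sqrt E\,\gamma(E)^2 .
\end{equation}
Continuation along a fixed path multiplies Cauchy data by a matrix of size $O(e^{C\sqrt{|E|}})$. Therefore, at any point to which $y_j$ can be continued,
\begin{equation}\label{sl}
\frac{y_j(x,(-1)^{j+1}E)}{\gamma(E)}\quad\mbox{and}\quad\frac{y_j'(x,(-1)^{j+1}E)}{\gamma(E)}\quad\mbox{are slow.}
\end{equation}

\section{Stokes multipliers which vanish on a progression}\label{s3}
In this section all potentials are of the form (\ref{eq}) and need only be defined near infinity. We first show that the zeros of one multiplier determine the potential.

\begin{lemma}\label{uniq}
Let $S,\tilde S$ be the Stokes multipliers of $V,\tilde V$, and let $d\in\RR$. If $S(E)$ and $\tilde S(E+d)$ have the same zeros with the same multiplicities, then $d=0$ and $V=\tilde V$.
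\end{lemma}

\begin{proof}
By Hadamard's theorem, $S(E)/\tilde S(E+d)$ is the exponential of a polynomial. By (\ref{Sasy}) and Stirling's formula it is asymptotic to $(E/4)^{d/2}$ in the cut plane. Hence $d=0$ and $S=\tilde S$.

Fix a real $x>R$. By (\ref{st}), the two expressions
$$
e^{i\theta}(y_0\tilde y_{-1}-\tilde y_0y_{-1})\quad\mbox{and}\quad e^{-i\theta}(y_0\tilde y_1-\tilde y_0y_1)
$$
define the same entire function $P(E)$, which has finite order. Let $E\to\infty$ with $\epsilon\le\arg E\le\pi-\epsilon$. There $\sqrt{-E}=-i\sqrt E$, so (\ref{w01}) and Lemma \ref{asy} give
$$
2e^{-i\theta}=W(y_0,y_{-1})\sim-2i\sqrt E\,y_0y_{-1},\qquad\tilde y_0\sim y_0,\qquad\tilde y_{-1}\sim y_{-1}.
$$
The first expression therefore tends to $0$. In the same way, the second tends to $0$ in the conjugate sector. For small $\epsilon$, the Phragm\'en--Lindel\"of principle bounds $P$ in the two remaining sectors, and so $P\equiv0$.

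Thus $y_1/y_0=\tilde y_1/\tilde y_0$ for $x>R$. Differentiating and using (\ref{w01}) we get $y_0^2=\tilde y_0^2$, and then $V=\tilde V$.
\end{proof}

We next compute the multipliers of the exceptional potentials.

\begin{lemma}\label{model}
For any real $\alpha$ and any $\F$, the Stokes multiplier of $V_\F^\alpha$ is given by
\begin{equation}\label{SL}
S(E_n)=\pi\,\frac{\prod_{f\in F_1}(n-f)}{\Gamma(n+1)}\cdot\frac1{\Gamma(n+\alpha+1)\prod_{f\in F_2}(n+\alpha+1+f)},\quad n\in\CC,
\end{equation}
where both fractions are entire functions of $n$. The multiplier of $V_F$ is given by
\begin{equation}\label{SH}
S(2n+1-2k)=\sqrt\pi\,2^{n-k}\,\frac{\prod_{f\in F}(n-f)}{\Gamma(n+1)}.
\end{equation}
\end{lemma}

\begin{proof}
For the radial oscillator with $\alpha\notin\ZZ$, let $\phi_\pm=x^{1/2\pm\alpha}(1+O(x^2))$ be the Frobenius solutions. The connection formula for Whittaker functions reads
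$$
y_{j}=\sum_\pm\frac{\Gamma(\mp\alpha)\,e^{-ij\pi(1/2\pm\alpha)/2}}{\Gamma((E+2\mp2\alpha)/4)}\,\phi_\pm,\qquad j=1,-1 .
$$
Since $W(\phi_+,\phi_-)=-2\alpha$, we find from (\ref{st}) that
$$
S(E)=\frac{\pi}{\Gamma((E+2-2\alpha)/4)\,\Gamma((E+2+2\alpha)/4)}.
$$
This extends to integer $\alpha$ by continuity. It is (\ref{SL}) for $k=0$, and for $\alpha=1/2$ the duplication formula turns it into (\ref{SH}) for $k=0$.

Suppose now that (\ref{eq}) has at energy $E_*$ a solution $\psi=x^\nu e^{\mp x^2/2}h(x)$, with $h$ holomorphic and nonzero at infinity. Then $\nu=(\pm E_*-1)/2$. The potential $\tilde V=V-2(\log\psi)''\mp2$ is again of the form (\ref{eq}), and $A=d/dx-\psi'/\psi$ maps solutions with energy $E$ to solutions for $\tilde V$ with energy $E\mp2$.

Put $z_j=e^{-ij\theta}y_j$ for $j=1,-1$. In the sectors where they are normalized,
$$
\frac{y_0'}{y_0}=-x+\frac{E-1}{2x}+O(x^{-2}),\qquad\frac{z_j'}{z_j}=x-\frac{E+1}{2x}+O(x^{-2}).
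$$
The operator $A$ sends recessive solutions to recessive solutions, so it suffices to compare leading terms. With the upper sign, $Ay_0=\frac12(E-E_*)\tilde y_0$ and $Az_j=2\tilde z_j$. With the lower sign, $Ay_0=-2\tilde y_0$ and $Az_j=-\frac12(E-E_*)\tilde z_j$. Applying $A$ to (\ref{st}) we get, respectively,
$$
\tilde S(E-2)=\frac{E-E_*}4\,S(E),\qquad\tilde S(E+2)=\frac4{E-E_*}\,S(E).
$$
The seeds (\ref{seeds}) are linearly independent, so each of them is still nonzero and of the required form after the previous steps. Iterating we obtain (\ref{SL}). Hermite functions as seeds give (\ref{SH}).
\end{proof}

\begin{theorem}\label{germ}
Let $V$ be as in (\ref{eq}), with real coefficients. Assume that, for some $c\in\RR$, its multiplier $S$ vanishes on a thick subset of $c-4\NN$. Then there exist $\alpha\in\RR$ and $\F$ such that
$$
V=V^\alpha_\F,\qquad E_0\in c+4\ZZ,\qquad\{n\in\ZZ:S(E_n)\ne0\}=\NN\setminus F_1.
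$$
If $\alpha+1/2\in\ZZ$, then also $V=V_F$ for a finite set $F$ of positive integers.
\end{theorem}

\begin{proof}
Put $q=e^{2i\theta}$, which has period $4$, and $q_0=q(c)$. The Wronskian of the two relations (\ref{stpm}) gives
\begin{equation}\label{cubic}
4iSS_+S_-=qS_+-q^{-1}S_-+\tfrac14W(y_{-2},y_2).
\end{equation}
Replace $q$ by $q_0$ in the right hand side, and call $\Psi(E)$ the resulting entire function. It vanishes at the zeros of $S$ which lie in $c+4\ZZ$. It is also a combination with constant coefficients of Wronskians of $y_{-2},y_0,y_2$, so $\Psi(-E)/\gamma(E)^2$ is slow by (\ref{sl}). Lemma \ref{slow} shows that $\Psi\equiv0$. Subtracting $\Psi$ from (\ref{cubic}), we get
\begin{equation}\label{frozen}
4iSS_+S_-=(q-q_0)S_+-(q^{-1}-q_0^{-1})S_-.
\end{equation}

At a nonreal point we have $q\ne q_0$, and (\ref{frozen}) shows that each of $S_+,S_-$ locally divides the other. At a real point they vanish to the same order, because $S_-(E)=\overline{S_+(\bar E)}$. Hence $S_+/S_-$ is the exponential of a polynomial, and it equals $1$ by (\ref{Sasy}). Now (\ref{frozen}) becomes
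\begin{equation}\label{prod}
SS_+=\frac12\Bigl(\cos\frac{\pi E}2-\cos\frac{\pi c}2\Bigr)=-\sin\pi n\,\sin\pi\Bigl(n+\frac c2\Bigr),\qquad E=c+4n.
\end{equation}
By (\ref{Sasy}), $S$ has no large positive zeros and $S_+$ has no large negative zeros. So $S$ takes all the large negative zeros of the right hand side, with their full multiplicity.

Regard $S$ as a function of $n$. Its integer zeros form a set which is bounded above and contains all large negative integers. Changing $c$ by a multiple of $4$, we can write this set as $\{-1,-2,\dots\}\cup F_1$, where $F_1$ is a finite set of positive integers. By (\ref{prod}), the entire function
$$
\frac{S(c+4n)\,\Gamma(n+1)}{\prod_{f\in F_1}(n-f)}
$$
has only simple zeros, all of them in $-c/2+\ZZ$, whether or not $c/2$ is an integer. They are bounded above and include all large negative points of that progression. Calling $-\alpha-1$ the largest one, we can write them as $-\alpha-1-j$, $j\in\NN\setminus F_2$, where $F_2$ is a finite set of positive integers. Thus $S(c+4n)$ has the same zeros as the right hand side of (\ref{SL}). Lemma \ref{uniq} gives $c=E_0$ and $V=V^\alpha_\F$.

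If $\alpha+1/2\in\ZZ$, then $c=E_0$ is odd, and by (\ref{prod}) the zeros of $S$ are simple and are odd integers. Let $c'$ be the least odd integer which is not a zero. The zeros of $S(c'+2n)$ are the negative integers and the points of a finite set $F$ of positive integers. By (\ref{SH}) and Lemma \ref{uniq}, $V=V_F$.
\end{proof}

\section{Operators with equally spaced eigenvalues}\label{s4}
We consider operators $H$ of the following kind.

\begin{quote}
(H) \ The interval $I$ is $\RR$ or $(a,\infty)$. The potential $V$ is real and analytic in $I$, has at most a pole at $a$, and is given for large $|x|$ by one convergent series as in (\ref{eq}). The operator $H$ is a self-adjoint realization of $-d^2/dx^2+V$ in $L^2(I)$ which is bounded below.
\end{quote}

After affine changes of $x$ and $E$, every real rational potential with $V\sim\omega^2x^2$, $\omega>0$, has the form (\ref{eq}). We use the Weyl--Titchmarsh theory as presented in \cite[Chapter 9]{Te}.

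We continue $y_0$ and $y_{\pm1}$ from $+\infty$ to all of $I$ along the real axis. Given $c\in\RR$, we replace $\theta$ by $\theta(c)$ in (\ref{st}) and define the solution
$$
u=\frac1{2i}\bigl(e^{i\theta(c)}y_{-1}-e^{-i\theta(c)}y_1\bigr).
$$
Both $u/\gamma$ and $u'/\gamma$ are slow, and by (\ref{w01}) and (\ref{st})
\begin{equation}\label{u}
W(y_0,u)=-2\sin\frac{\pi(E-c)}4,\qquad u=(-1)^nSy_0\quad\mbox{for $E=c+4n$, $n\in\ZZ$.}
\end{equation}

\begin{lemma}\label{phi}
Assume {\rm (H)} with $I=(a,\infty)$. Then $H$ has discrete spectrum. Moreover, there is a solution $\phi(x,E)$, nontrivial for every $E$, which is square integrable near $a$ and satisfies the boundary condition of $H$ there, and such that $\phi,\phi'$ are entire in $E$ and $O(e^{C\sqrt{|E|}})$ for fixed $x$.
\end{lemma}

\begin{proof}
Fix $b>a$ and put $t=x-a$. Since $H$ is bounded below, the equation is not oscillatory at $a$ for some $E$. Hence $V\ge-1/(4t^2)-C/t$ in $(a,b)$.

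For large $E>0$ put $M=C+\sqrt E$. For $t\le1/M$ we have $E-V\le1/(4t^2)+M/t$, and the comparison equation has the positive solution $\sqrt tJ_0(2\sqrt{Mt})$. In the rest of $(a,b)$, $E-V$ is at most a constant times $E$. By Sturm's theorem, a real solution has $O(\sqrt E)$ zeros in $(a,b)$. So the operators on $(a,b)$ with the condition of $H$ at $a$ and the Dirichlet or Neumann condition at $b$ have discrete spectra, with $O(\sqrt T)$ points below $T$. As $V\to\infty$ at infinity, $H$ has discrete spectrum too.

Those two spectra are the poles and the zeros of the Weyl function of $(a,b)$ at $b$. Up to its sign this is a meromorphic Herglotz function. By Krein's product formula \cite[Lecture 27]{Le}, it is a quotient $N/D$ of constant multiples of canonical products of genus zero without common zeros. Both are $O(e^{C\sqrt{|E|}})$, and we take $\phi(b,E)=D(E)$, $\phi'(b,E)=N(E)$.
\end{proof}

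\begin{lemma}\label{green}
Assume {\rm (H)} with $I=(a,\infty)$, and that the eigenvalues which lie in $c+4\ZZ$ form a thick set. Then the spectrum of $H$ is $\{E\in c+4\ZZ:S(E)\ne0\}$, and at each of its points
\begin{equation}\label{norm}
S(E)\int_a^\infty y_0(x,E)^2dx=\frac\pi2 .
\end{equation}
\end{lemma}

\begin{proof}
At an eigenvalue, $y_0$ is proportional to $\phi$. By (\ref{u}), the slow function $W(\phi,u)/\gamma$ then vanishes on a thick set, and so it is zero. Thus $u$ is a multiple of $\phi$ for every $E$, and the Green function of $H$ on the diagonal is
$$
\frac{\phi\,y_0}{W(y_0,\phi)}=-\frac{u\,y_0}{2\sin(\pi(E-c)/4)}.
$$
The principal part of the left hand side at an eigenvalue $\lambda$ is $\chi(x)^2/(\lambda-E)$, where $\chi$ is the real normalized eigenfunction, and there are no other poles. The right hand side can have poles only at points $\lambda\in c+4\ZZ$, where by (\ref{u}) its principal part is $\frac2\pi S(\lambda)y_0(x,\lambda)^2/(\lambda-E)$. Both claims follow by comparison.
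\end{proof}

The Lemma applies to $H^\alpha_\F$ when $(\alpha,\F)$ is admissible. By (\ref{SL}), $S(E_n)$ vanishes at the negative integers and on $F_1$. Hence the spectrum of $H_\F^\alpha$ is exactly $\{E_n:n\in\NN\setminus F_1\}$, and the $\psi_n$ are complete. We can now prove the main result.

\begin{theorem}\label{main}
Under {\rm (H)}, the following statements are equivalent.
\begin{enumerate}
\item The spectrum of $H$ contains an infinite arithmetic progression.
\item For some $c\in\RR$, the eigenvalues of $H$ in $c+\ZZ$ form a thick set.
\item Either $I=\RR$ and $H=H_F$ for an admissible set $F$, or $I=(0,\infty)$ and $H=H^\alpha_\F$ for an admissible $(\alpha,\F)$.
\end{enumerate}
The data $F$ or $(\alpha,\F)$ in (3) are uniquely determined by $H$.
\end{theorem}

\begin{proof}
When $I=\RR$ we also need the objects attached to $-\infty$. Let $\hat S$ be the multiplier of $V(-x)$, and let $\hat y_0,\hat u$ be the solutions $y_0,u$ for that potential, evaluated at $-x$. They solve the original equation on $\RR$. The spectrum is discrete and consists of the zeros of $W(y_0,\hat y_0)$.

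The implication (3) $\Rightarrow$ (1) is clear from the explicit spectra.

We prove (1) $\Rightarrow$ (2). Put $\Phi=S\,W(\phi,y_0)/\gamma$ on a half-line and $\Phi=S\hat S\,W(y_0,\hat y_0)/\gamma^2$ on the line. This function vanishes at the positive eigenvalues, but not identically. By (\ref{st}) and (\ref{sl}) it has the form required in Lemma \ref{slow} (2). So the step of the progression is rational, and a subprogression lies in some $c+\ZZ$.

We prove (2) $\Rightarrow$ (3). Changing $c$ by an integer, we can assume that the eigenvalues in $c+4\ZZ$ form a thick set.

Let first $I=(a,\infty)$. Since $H$ is bounded below, Lemma \ref{green} shows that $S$ vanishes at all large negative points of $c+4\ZZ$. By Theorem \ref{germ} and analytic continuation, $V=V^\alpha_\F$ in $I$, and the spectrum is $\{E_n:n\in\NN\setminus F_1\}$. For those $n$, (\ref{norm}) gives $S(E_n)>0$. Now (\ref{SL}) can be written as
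$$
S(E_n)=\frac{\pi\prod_{f\in F_1}(n-f)^2}{\Gamma(n+1)^2\rho(n)},
$$
so $(\alpha,\F)$ is admissible. The identity (\ref{norm}) holds for both $H$ and $H_\F^\alpha$, with the same $S$ and $y_0$. Therefore $y_0(x,E_0)^2$ has the same integral over $(a,\infty)$ and over $(0,\infty)$, which gives $a=0$. The two operators have the same eigenvalues and the same complete system of eigenfunctions, so they are equal.

Let now $I=\RR$. On $c+4\ZZ$ we have
$$
W(u,\hat u)=S\hat S\,W(y_0,\hat y_0).
$$
The function $W(u,\hat u)/\gamma^2$ is slow and vanishes on a thick set, so it is zero. Hence $S\hat S$ vanishes at all points of $c+4\ZZ$ below the spectrum, and one of the two factors vanishes on a thick set of them. The potentials $V_F$ are even, so we may reflect $x$ and assume that this factor is $S$. By Theorem \ref{germ}, $V=V_\F^\alpha$. Since $V$ is analytic at the origin, so is the solution $\psi_0$ in (\ref{psi}), and this forces $\alpha+1/2\in\ZZ$. The last part of Theorem \ref{germ} gives $V=V_F$. This potential has a pole at each zero of $\Omega_F$, so $F$ is admissible by Theorem \ref{known}.

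Finally, the gaps of the spectrum determine $F$, or $F_1$. In the second case $S$ then determines the second fraction in (\ref{SL}), whose zeros determine $\alpha$ and $F_2$.
\end{proof}

\begin{corollary}\label{equi}
Let $V$ be a real rational function without poles in an open interval $I$. Let $H$ be a self-adjoint realization of $-d^2/dx^2+V$ in $L^2(I)$ whose spectrum is a sequence $\lambda_0<\lambda_1<\cdots$, with $\lambda_{j+1}-\lambda_j$ constant for large $j$. Then, up to affine changes of $x$ and $E$, $H$ is one of the operators $H_F$, $H_\F^\alpha$.

All the differences $\lambda_{j+1}-\lambda_j$ are equal only for the harmonic oscillator and for the operators $H^\alpha_{(\emptyset,F_2)}$, with $\alpha>-1$ and $F_2$ arbitrary.
\end{corollary}

\begin{proof}
Cutting $I$ at finitely many points and separating the boundary conditions changes the counting function by a bounded amount. By the proof of Lemma \ref{phi}, a bounded piece contributes $O(\sqrt T)$ eigenvalues below $T$. An unbounded piece has a discrete spectrum bounded below only if $V\sim C|x|^m$ there, with $C>0$ and $m\ge1$. By Weyl's law it then contributes a number of order $T^{1/2+1/m}$. The total has order $T$, so $I$ is unbounded, $m=2$, and Theorem \ref{main} applies.

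There are no gaps exactly when $F$, or $F_1$, is empty. Let $F_1=\emptyset$. Every $\alpha>-1$ is admissible. A negative integer $\alpha$ is not, because (\ref{cover}) requires $-\alpha-1\in F_1$. For any other $\alpha<-1$ we have $\rho(n)<0$ at the $n\in\NN$ with $-1<n+\alpha+1<0$.
\end{proof}

\begin{remark}
It is essential that $V$ be the sum of its series at infinity. The well known potentials
$$
x^2-2\frac{d^2}{dx^2}\log\Bigl(t+\int_{-\infty}^xe^{-s^2}ds\Bigr),\qquad t>0,
$$
are analytic on $\RR$, differ from $x^2$ by a rapidly decreasing function, and have the spectrum of the harmonic oscillator (see \cite{MT}).
\end{remark}

\section{Classification of the exceptional Laguerre polynomials}\label{s5}
By \cite{GGM1}, the weight of an exceptional orthogonal system is, after an affine change, a Hermite, Laguerre or Jacobi weight divided by the square of a polynomial. In the Laguerre case the weight and the operator are
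\begin{equation}\label{lag}
w(z)=\frac{z^\beta e^{-z}}{\tau(z)^2},\quad z>0,\qquad Tp=\frac1w(zwp')'+rp,
\end{equation}
where $\beta\in\RR$, $\tau$ is a real polynomial without zeros in $[0,\infty)$, and $r$ is real and continuous in $(0,\infty)$. In the next Theorem we do not assume that only finitely many degrees are missing.

\begin{theorem}\label{class}
Let $w$ and $T$ be as in (\ref{lag}). Assume that $L^2(w)$ has an orthogonal basis of real polynomials which are eigenfunctions of $T$. Then there is a unique admissible $(\alpha,\F)$ such that, for some rational function $g$, the basis consists of constant multiples of
$$
g\,P_n^{\alpha;\F},\quad n\in\NN\setminus F_1,\qquad\mbox{and}\qquad g(z)^2w(z)=\frac{z^{\alpha+k}e^{-z}}{\Omega_\F^\alpha(z)^2}.
$$
Conversely, every admissible $(\alpha,\F)$ gives such a basis, with $g=1$.
\end{theorem}

\begin{proof}
The map $p\mapsto\psi(x)=\sqrt{2xw(x^2)}\,p(x^2)$ is unitary from $L^2(w)$ onto $L^2(0,\infty)$. It transforms $-4T$ into $-d^2/dx^2+V$, with $V$ real and continuous in $(0,\infty)$. For an element $p$ of the basis, $\psi$ is a constant multiple of $x^\nu e^{-x^2/2}h(x^2)$, where $h$ is rational, $h(\infty)=1$ and $\nu=\beta+1/2+2\deg p-2\deg\tau$. If $E$ is its eigenvalue, then
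$$
V-E=\frac{\psi''}\psi=x^2-2\nu-1+O(x^{-2}).
$$
So $V$ is rational. After adding a constant to $T$, it has the form (\ref{eq}) and $E=2\nu+1$. All these eigenvalues lie in one progression $c+4\NN$.

Let $H$ be the self-adjoint operator which is diagonal in the basis formed by the functions $\psi$, with these eigenvalues. It is a restriction of the maximal operator, because the latter is closed. Hence $H$ satisfies (H). By Weyl's law its counting function grows linearly, so its eigenvalues form a thick set. Theorem \ref{main} gives $H=H^\alpha_\F$ for a unique admissible $(\alpha,\F)$. The functions $\psi$ are then constant multiples of the $\psi_n$ in (\ref{psi}). This is the claim, with $g$ defined by the second formula; it is rational because it is a quotient of two polynomials. Any $(\alpha,\F)$ as in the statement satisfies $H=H_\F^\alpha$, which gives the uniqueness. The converse is the completeness of the $\psi_n$, noted after Lemma \ref{green}.
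\end{proof}

Thus, up to a common factor, an exceptional Laguerre system is classical, or belongs to the family of \cite{D2}, or belongs to that of \cite{D3}. The proof also explains the condition (\ref{cover}). When $\alpha$ is an integer, the two progressions in (\ref{prod}) coincide, and (\ref{cover}) says that every zero of the second fraction in (\ref{SL}) is a double zero of $S$.

As an example, we list the systems with $\alpha+k=0$ and $k>0$. Counting elements in (\ref{cover}), we see that $F_1$ and $k-1-F_2$ form a partition of $\{0,\dots,k-1\}$. Then $k=1+\max F_1$ and $\rho\equiv1$. Hence there is exactly one such system for each nonempty finite set $F_1$ of positive integers.

For $F_1=\{1\}$ we get $\alpha=-2$, $F_2=\{1\}$ and the weight $e^{-z}/(z^2+1)^2$ found in \cite{D3}. Here
$$
E_n=4n-2,\qquad S(E_n)=\frac{\pi(n-1)^2}{\Gamma(n+1)^2},\qquad y_0(x,E_0)=x^{1/2}e^{-x^2/2}\,\frac{x^2+1}{x^4+1},
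$$
and for $n=0$ the identity (\ref{norm}) reduces to
$$
\int_0^\infty\frac{(z+1)^2e^{-z}}{(z^2+1)^2}\,dz=\Bigl[-\frac{e^{-z}}{z^2+1}\Bigr]_0^\infty=1 .
$$

\bigskip
\noindent\textit{Mathematics Subject Classification}: 42C05, 33C45, 34A55, 34L40, 34M40.

\noindent\textit{Key words and phrases}: Exceptional orthogonal polynomials. Laguerre polynomials. Equidistant spectrum. Stokes multipliers. Darboux transformations.

\end{document}
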